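\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[total={17cm,24cm},centering]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator*{\mean}{mean}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Well conditioned Christoffel formul\ae\ in the torus]{Well conditioned Christoffel formul\ae\ for\\ multivariate orthogonal Laurent polynomials}
\author{Claude}
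\date{Autonomous unpublished manuscript}

\begin{abstract}
Christoffel perturbations of a measure in the unit torus $\T^D$ by an arbitrary Laurent polynomial $L$ of longitude $m$ are considered; $L$ need not be nice and may have repeated factors. For each longitude $k$ a poised set is found, independent of the measure and with the least possible number of nodes at infinity, whose Laurent--Vandermonde matrix has condition number $k^{O(m^2)}$. The same bound follows for the sample matrix of the Christoffel formula when $L\geq0$ and the density of the measure is bounded above and below.

For nice positive $L$ without repeated factors, the best condition number over all choices of nodes is determined, up to a factor $O(k^{3D})$, by a geometric mean of derivatives of $L$ at its zeroes. It is $O(k^{3D})$ for almost every $L$. On the other hand, for $D\geq2$ there are perturbations for which every choice of nodes has condition number at least of order $k^{\lfloor m^2/4\rfloor-D}$. Hence, the quadratic order of the exponent is optimal.
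\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the Christoffel formula for multivariate orthogonal Laurent polynomials in the unit torus $\T^D$. Ariznabarreta and Ma\~nas \cite[Theorems 3.1--3.4]{AM} wrote the polynomials of longitude $k$ of a perturbed measure $L\,\dd\mu$ in terms of the inverse of a sample matrix $\Sigma$, which contains the values of the unperturbed polynomials at nodes in the zero set of the Laurent polynomial $L$. They found poised sets, i.e., nodes with $\det\Sigma\neq0$, when $L$ is nice and has no repeated factors. These restrictions leave out the symbol of the Laplacian of the triangular lattice, as well as the powers and the Miwa factors that generate discrete flows in \cite[\S4]{AM}. Moreover, the nodes come from a genericity argument that says nothing on the size of $\Sigma^{-1}$, although for $D\geq2$ the order of $\Sigma$ grows with $k$.

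Here we drop both restrictions and make poisedness quantitative. For \emph{every} Laurent polynomial $L$ of longitude $m\geq1$ and every $k$, Theorem \ref{thm:main} gives one set of nodes which is poised for all quasi-definite measures for which the perturbed polynomials are uniquely defined. It has the same cardinality as in \cite{AM}, and its Laurent--Vandermonde matrix is polynomially conditioned. When $L\geq0$ in $\T^D$ and the density of $\mu$ is bounded above and below, we get
\[
\cond\Sigma\leq C\,k^{7(D+2)^2m^2}.
\]
One would like a bounded condition number, or at least an exponent that does not depend on $L$. Both are impossible for $D\geq2$, already for strictly positive $L$ in the class treated in \cite{AM}. For such $L$, Theorem \ref{thm:two} locates the best condition number $\kappa_k$, over all nodes and all scalings of the columns of $\Sigma$:
\[
c\,k^{-D}\,\Gamma_k\leq\kappa_k\leq C\,k^{2D}\,\Gamma_k.
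\]
The quantity $\Gamma_k$ is computed from the roots of univariate restrictions of $L$. It follows (Corollary \ref{cor:final}) that, for $m\geq3$, the worst growth exponent in this class lies between $\lfloor m^2/4\rfloor-D$ and $8m^2+2D$, whereas the typical one is at most $3D$. We do not determine the best constant in front of $m^2$, and our nodes are defined by an extremal property and not by a closed expression.

\subsection{Historical background}

\subsubsection{Christoffel transformations}
The univariate formula goes back to Christoffel, see \cite[\S2.5]{Szego}. Its extension to several real variables is in \cite{AM2}, where repeated factors are treated by means of derivatives. Rational perturbations are studied in \cite{AM3}, and Laurent polynomials in the circle in \cite{AMT}. The most general construction we know of is that of Ma\~nas \cite{M}, for rational matrix perturbations on algebraic supports, Laurent ones included. There the divisibility and degree constraints are obtained by polynomial reduction or from values and derivatives and, on the line, from coefficients at infinity. Thus, the mere existence of a determinantal formula for a general $L$ is not new, and our \S\ref{S:2} should be read as a concrete version of it, adapted to estimates. The main results of \cite{M} concern the invertibility and the order of the matrices involved. We are not aware of previous bounds for their condition numbers.

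\subsubsection{Division with bounds}
That a function which is small on a variety is close to the corresponding ideal is the content of the fundamental principle of Ehrenpreis and Palamodov \cite{E,P}, see also \cite[Chapter VII]{H} and \cite{BT}. It suggests a polynomial bound with an unspecified exponent. From this theory we borrow the scheme of Proposition \ref{pro:extension}: local Weierstrass division followed by a $\bar\partial$ correction. For sections of powers of a line bundle with a continuous semipositive metric, extension with subexponential loss is known, see \cite{F} and the references therein. What we add is the dependence of the exponent on the longitude, and the two-sided estimate.

\subsubsection{Nodes and Vandermonde matrices}
Choosing nodes by maximizing a determinant is the classical device of Fekete, see \cite{BDSV}. The smallest singular value of multivariate Vandermonde matrices has been estimated in \cite{FY} when the degree is at least the number of nodes minus one. For $D\geq2$ our matrices are outside that regime, and the nodes are confined to a hypersurface.

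\subsection{Layout of the paper}
In \S\ref{S:2} we introduce finite nodes and nodes at infinity, and write the Christoffel formula for any $L$. In \S\ref{S:3} we prove a division theorem with bounds and deduce the existence of well conditioned poised sets. The best condition number, with its worst and typical behavior, is the subject of \S\ref{S:4}. The longer proofs are collected in the Appendix.

\section{Darboux transformations by arbitrary Laurent polynomials}\label{S:2}

\subsection{Orthogonal Laurent polynomials in the unit torus}
The longitude of $\alpha\in\Z^D$ is $|\alpha|=\sum_a|\alpha_a|$, and that of a Laurent polynomial $f=\sum f_\alpha z^\alpha$ is $\ell(f)=\max\{|\alpha|:f_\alpha\neq0\}$. We put
\[
V_l:=\Span\{z^\alpha:|\alpha|\leq l\},\qquad N_l:=\dim V_l,\qquad \|f\|^2:=\sum_\alpha|f_\alpha|^2,
\]
and measure distances with this norm. The column of the monomials of longitude $l$ is $\chi_{[l]}$.

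For a complex measure $\mu$ in $\T^D$ let $\langle f,g\rangle=\int f\bar g\,\dd\mu$. The measure is quasi-definite if all the matrices $G^{[l]}=(\langle z^\alpha,z^\beta\rangle)_{|\alpha|,|\beta|<l}$ are invertible. In that case there is a unique column $\phi_{[l]}=(\phi_\alpha)_{|\alpha|=l}$ such that the entries of $\phi_{[l]}-\chi_{[l]}$ are in $V_{l-1}$ and $\langle\phi_\alpha,V_{l-1}\rangle=0$. The objects associated with $L\,\dd\mu$ are denoted by $TG^{[l]}$ and $T\phi_{[l]}$; the latter exists and is unique if and only if $\det TG^{[l]}\neq0$.

Throughout, $L$ is a Laurent polynomial of longitude $m\geq1$, and $k\geq1$. We set
\[
n:=k+m-1,\qquad r:=N_n-N_{k-1},\qquad M:=(D+2)m.
\]
The positive constants $C,c$ may depend on $L$, on $D$ and, when a measure is involved, on $\mu$. They never depend on $k$. Thus, $N_n\leq Ck^D$ and $r\leq Ck^{D-1}$. Finally, $\phi$ is the column $(\phi_\alpha)_{k\leq|\alpha|\leq n}$, whose $r$ entries are a basis of
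\[
W:=\{f\in V_n:\langle f,V_{k-1}\rangle=0\}.
\]

\subsection{Newton polytopes and the defect}
Following \cite{AM}, $L$ is nice if $\ell(Lg)=m+\ell(g)$ for all $g\neq0$.

\begin{definition}
For $u\in\{\pm1\}^D$ let $h_u:=\max\{u\cdot\alpha:L_\alpha\neq0\}$ and $d_u:=m-h_u\in[0,2m]$. We define
\[
A_k:=\{\gamma\in\Z^D:u\cdot\gamma\leq n-h_u=k-1+d_u\text{ for all }u\},
\]
and the defect $\delta_k:=|A_k|-N_{k-1}$.
\end{definition}

\begin{pro}\label{pro:defect}
We have $(L)\cap V_n=L\Span\{z^\gamma:\gamma\in A_k\}$, and $LV_{k-1}$ has codimension $\delta_k$ in this space. If $L$ is nice, then all the $d_u$ and $\delta_k$ vanish. Otherwise, $\delta_k\geq\binom{k-1}{D-1}>0$ for $k\geq D$.
\end{pro}
\begin{proof}
Observe that $|\alpha|=\max_uu\cdot\alpha$, and that the maximum of $u\cdot\alpha$ over the support is additive under products of Laurent polynomials. This gives the first claim, and shows that $L$ is nice and $\delta_k=0$ if all $d_u=0$. If $d_u>0$, the $\binom{k-1}{D-1}$ multi-indices with $|\gamma|=k$ and all $u_a\gamma_a\geq1$ belong to $A_k$, since $u'\cdot\gamma\leq k-2$ for $u'\neq u$. They satisfy $\ell(Lz^\gamma)<m+k$, so $L$ is not nice.
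\end{proof}

\subsection{Nodes, sample matrices and the Christoffel formula}
Write $L$ as a unit times $\prod_iL_i^{e_i}$, with different primes $L_i$, and let $Z(L_i)$ be the zero set of $L_i$ in $(\C^*)^D$. We put $\vartheta_a=z_a\partial/\partial z_a$ and $|p|_*=\max_a\max(|p_a|,|p_a|^{-1})$.

\begin{definition}
A finite node is a linear functional
\[
\lambda(f)=n^{-|\nu|}\,|p|_*^{-n}\,(\vartheta^\nu f)(p),\qquad p\in Z(L_i),\quad\nu\in\Z_+^D,\quad|\nu|<e_i.
\]
A node at infinity is a functional $\lambda(f)=f_\beta$, where $|\beta|\leq n$ and $u\cdot\beta>n-d_u$ for some $u$. Given nodes $\lambda_1,\dots,\lambda_r$, we consider the matrices with $j$-th columns
\[
\Sigma:=\big(\lambda_j(\phi)\big)_j,\qquad\Sigma':=\big(\lambda_j(\phi_{[k+m]})\big)_j,\qquad E:=\big(\lambda_j(L\chi_{[k]})\big)_j.
\]
The set of nodes is poised if the sample matrix $\Sigma\in\C^{r\times r}$ is invertible.
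\end{definition}

Finite nodes annihilate the ideal $(L)$, and all nodes annihilate $LV_{k-1}$. The column of $E$ is zero for a finite node, and is $(L_{\beta-\alpha})_{|\alpha|=k}$ for the node at infinity $f\mapsto f_\beta$. The normalization ensures that
\begin{equation}\label{eq:norm}
|\lambda(z^\beta)|\leq1\qquad\text{for }|\beta|\leq n.
\end{equation}

\begin{theorem}[Christoffel formula]\label{thm:formula}
Let $\mu$ be quasi-definite. A set of $r$ nodes is poised if and only if $\det TG^{[k]}\neq0$ and the common kernel of the nodes in $V_n$ is $LV_{k-1}$. In that case at least $\delta_k$ nodes are at infinity and, with $\Lambda:=(L_{\beta-\alpha})_{|\alpha|=k,\,|\beta|=k+m}$,
\begin{equation}\label{eq:formula}
T\phi_{[k]}(z)=\frac1{L(z)}\,\Theta_*\left(\begin{array}{c|c}\Sigma&\phi(z)\\\hline\Lambda\Sigma'-E&\Lambda\phi_{[k+m]}(z)\end{array}\right):=\frac{\Lambda\phi_{[k+m]}(z)-(\Lambda\Sigma'-E)\Sigma^{-1}\phi(z)}{L(z)}.
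\end{equation}
\end{theorem}
\begin{proof}
The common kernel $\mathcal K$ contains $LV_{k-1}$, of dimension $N_n-r$, and $\Sigma$ is invertible if and only if $\mathcal K\cap W=0$. As $\dim W=r$, this means that $\mathcal K=LV_{k-1}$ and $LV_{k-1}\cap W=0$. The last condition is $\det TG^{[k]}\neq0$. The bound on the number of nodes at infinity follows from Proposition \ref{pro:defect}.

The entries of $LT\phi_{[k]}-\Lambda\phi_{[k+m]}$ belong to $W$, so this column equals $\omega\phi$ for a constant matrix $\omega$. The entries of $LT\phi_{[k]}-L\chi_{[k]}$ belong to $LV_{k-1}$. Applying the nodes we get $E=\Lambda\Sigma'+\omega\Sigma$.
\end{proof}

For nice $L$ without repeated factors the nodes are just points, $E=0$, and \eqref{eq:formula} is \cite[Theorem 3.1]{AM}. As an example outside that class, take
\[
L=6-z_1-z_1^{-1}-z_2-z_2^{-1}-z_1z_2-z_1^{-1}z_2^{-1}.
\]
Here $m=2$, $d_{\pm(1,1)}=0$ and $d_{\pm(1,-1)}=1$, so that $\delta_k=2k-2$ of the $r=8k+4$ nodes must be at infinity.

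\section{Well conditioned poised sets}\label{S:3}

\subsection{Division with bounds}
We begin with two elementary facts. The first is a form of the division lemma of Ehrenpreis and Malgrange. We write $B(z,\varepsilon)$ for open Euclidean balls.

\begin{lemma}\label{lem:division}
Let $R\neq0$ be a polynomial of degree at most $b$. There is $C=C(R)$ such that
\[
|F(z)|\leq C\varepsilon^{-b}\sup_{B(z,\varepsilon)}|RF|
\]
for all $z$, all $0<\varepsilon\leq1$, and all $F$ holomorphic in $B(z,\varepsilon)$.
\end{lemma}
\begin{proof}
Fix a unit vector $v$ at which the leading form of $R$ does not vanish. The leading coefficient of $t\mapsto R(z+tv)$ does not depend on $z$. By Jensen's formula, the mean of $\log|R(z+tv)|$ over $|t|=\varepsilon/2$ is at least $b\log\varepsilon-C$. Now use that $\log|F(z+tv)|$ is subharmonic.
\end{proof}

\begin{lemma}\label{lem:residue}
Let $P=\prod_iP_i^{e_i}$ be a polynomial of degree at most $M$ in $(w,s)\in\C^{D-1}\times\C$, with pairwise non proportional irreducible $P_i$. There is a polynomial $\Delta(w)\neq0$ of degree at most $M^2$ with the following property. If $(w,s_0)$ is a zero of $P_i$ in a fixed bounded set, $\Delta(w)\neq0$, and $F$ is holomorphic near $s_0$, then
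\[
\Big|\Res_{s=s_0}\frac{F(s)}{P(w,s)}\Big|\leq\frac C{|\Delta(w)|}\max_{j<e_i}|F^{(j)}(s_0)|.
\]
\end{lemma}
\begin{proof}
If $P_i$ does not depend on $s$, put $\Delta_i=P_i$. Otherwise, let $\Delta_i$ be the resultant in $s$ of $P_i$ and $\partial_s^{e_i}P$. It is not zero, because $\partial_s^{e_i}P\equiv e_i!\,(\partial_sP_i)^{e_i}\prod_{j\neq i}P_j^{e_j}$ modulo $P_i$. Since $\deg\Delta_i\leq M\deg P_i$, the product $\Delta=\prod\Delta_i^{e_i}$ has degree at most $M^2$.

The resultant lies in the ideal generated by its arguments, so $|\Delta_i(w)|\leq C|\partial_s^{e_i}P(w,s_0)|$. Hence $P(w,s)=(s-s_0)^{e_i}\tilde P(s)$, where $\tilde P$ has bounded coefficients and $|\Delta(w)|\leq C|\tilde P(s_0)|^{e_i}$. The Taylor coefficients of $1/\tilde P$ at $s_0$ of order less than $e_i$ are bounded by $C|\tilde P(s_0)|^{-e_i}$, and the claim follows.
\end{proof}

\begin{definition}
For $f\in V_n$, let $\eta(f)$ and $\eta_\infty(f)$ be the suprema of $|\lambda(f)|$ over all finite nodes and over all nodes at infinity, respectively; an empty supremum is $0$. We consider the polyannuli
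\[
\Omega(\varepsilon):=\{z\in\C^D:\big||z_a|-1\big|<\varepsilon\text{ for all }a\},
\]
and the analogous ones $\Omega'(\varepsilon)\subset\C^{D-1}$.
\end{definition}

We first divide in a thin neighborhood of the unit torus.

\begin{pro}\label{pro:extension}
Let $\varepsilon=1/(10n)$. For each $f\in V_n$ there is a holomorphic function $Q$ in $\Omega(\varepsilon)$ such that $|f-LQ|\leq C\varepsilon^{-2M^2}\eta(f)$ in $\Omega(\varepsilon/2)$.
\end{pro}
\begin{proof}
See Appendix \ref{A1}.
\end{proof}

To replace $Q$ by a Laurent polynomial we truncate its Laurent series $\sum Q_\gamma z^\gamma$.

\begin{lemma}\label{lem:truncation}
Let $f\in V_n$ and let $Q$ be holomorphic near $\T^D$. Suppose that $|f-LQ|\leq x$ in $\T^D$, and that $|Q_\gamma|\leq x$ whenever $n-h_u<u\cdot\gamma\leq n+m$ for some $u$. Then, $\dist(f,(L)\cap V_n)\leq Ck^{D/2}x$.
\end{lemma}
\begin{proof}
Put $g=\sum_{\gamma\in A_k}Q_\gamma z^\gamma$, so that $Lg\in V_n$. For $|\beta|\leq n$ we have
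\[
(f-Lg)_\beta=(f-LQ)_\beta+\sum_{\gamma\notin A_k}L_{\beta-\gamma}Q_\gamma.
\]
Only indices with $|\gamma|\leq n+m$ contribute, so each of these $N_n$ coefficients is bounded by $Cx$.
\end{proof}

The coefficients $Q_\gamma$ will be estimated in coordinates adapted to the facets of the hyper-octahedron.

\begin{definition}\label{def:coordinates}
Given $u\in\{\pm1\}^D$, we introduce coordinates $(w,s)\in(\C^*)^{D-1}\times\C^*$ by
\[
z_a=(w_a/s)^{u_a}\quad(a<D),\qquad z_D=s^{-u_D},
\]
so that $z^\gamma=w^{\gamma'}s^{-u\cdot\gamma}$ with $\gamma'=(u_a\gamma_a)_{a<D}$. With $\hat w:=w_1\cdots w_{D-1}$, and for $f\in V_n$, we put
\[
P_u:=\hat w^ms^{h_u}L,\qquad F_u:=\hat w^ms^nf.
\]
\end{definition}

Notice that $P_u$ is a polynomial of degree at most $M$ with $P_u(w,0)\not\equiv0$, and that $F_u$ is a polynomial in $s$. For $Q$ holomorphic near $\T^D$ we define the holomorphic functions
\begin{equation}\label{eq:qt}
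q_t(w):=\sum_{u\cdot\gamma=t}Q_\gamma w^{\gamma'}=\frac1{2\pi\ii}\oint Q\,s^{t-1}\dd s,\qquad\text{so that}\qquad|Q_\gamma|\leq\max_{\T^{D-1}}|q_{u\cdot\gamma}|.
\end{equation}
We also have
\begin{equation}\label{eq:quotient}
\frac fL\,s^{t-1}=s^{t-1-(n-h_u)}\frac{F_u}{P_u}.
\end{equation}
Finally, the point $p$ with coordinates $(w,s)$ satisfies
\begin{equation}\label{eq:weight}
|s|^n|p|_*^n\leq(1+2/k)^n\leq C\qquad\text{if }0<|s|\leq1\text{ and all }|w_a|^{\pm1}\leq1+2/k.
\end{equation}

\begin{pro}\label{pro:division}
The following estimates hold:
\begin{align}
\dist(f,(L)\cap V_n)&\leq Ck^{4M^2}\eta(f),&f&\in V_n,\label{eq:div1}\\
\dist(f,LV_{k-1})&\leq Ck^{M^2}\eta_\infty(f),&f&\in(L)\cap V_n.\label{eq:div2}
\end{align}
\end{pro}
\begin{proof}
See Appendix \ref{A2}.
\end{proof}

\subsection{Fekete nodes}
By \eqref{eq:norm} and \eqref{eq:div1}, the finite nodes form a bounded spanning subset of the dual of $V_n/((L)\cap V_n)$, which has dimension $r-\delta_k$. By \eqref{eq:div2}, the nodes at infinity span the dual of $((L)\cap V_n)/LV_{k-1}$, which has dimension $\delta_k$.

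\begin{definition}
A Fekete set consists of $r-\delta_k$ finite nodes and $\delta_k$ nodes at infinity such that the determinant of each of the two families, in a fixed basis of the corresponding dual space, has modulus at least half of its supremum.
\end{definition}

Fekete sets exist and do not involve $\mu$. By Cramer's rule, in each of the two dual spaces any node of the corresponding kind is a combination of the chosen ones with coefficients of modulus at most $2$. In particular,
\begin{equation}\label{eq:cramer}
\eta(f)\leq2\sum_{\lambda_j\text{ finite}}|\lambda_j(f)|,\qquad f\in V_n.
\end{equation}

We say that $\mu$ is of bounded type if it has a density with respect to the Haar measure which is bounded above and below by positive constants. Condition numbers refer to the Euclidean operator norm.

\begin{lemma}\label{lem:measure}
Let $\mu$ be of bounded type and $L\geq0$ in $\T^D$.
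\begin{enumerate}
\item For every row vector $\xi\in\C^r$ we have $c|\xi|\leq\|\xi\phi\|\leq C|\xi|$. For any $r$ nodes, $\|\Sigma\|\leq Ck^{D-1/2}$.
\item We have $V_n=W\oplus LV_{k-1}$, and the corresponding projection $\Pi$ onto $W$ satisfies $\|\Pi\|\leq Ck^{2M}$. If $L>0$ in $\T^D$, then $\|\Pi\|\leq C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The norm of $L^2(\mu)$ is equivalent to $\|\cdot\|$, and different blocks $\phi_{[l]}$ are orthogonal in it, so it suffices to treat one block. Looking at the top coefficients, $\|\xi\phi_{[l]}\|\geq|\xi|$. By orthogonality, $\|\xi\phi_{[l]}\|_{L^2(\mu)}\leq\|\xi\chi_{[l]}\|_{L^2(\mu)}\leq C|\xi|$. Then, \eqref{eq:norm} gives $\|\Sigma\|\leq C(rN_n)^{1/2}$.

(2) The sum is direct because $TG^{[k]}$ is positive definite. If $f=\Pi f+Lg$ with $g\in V_{k-1}$, then
\[
\|Lg\|^2\leq C\int L|g|^2\dd\mu=C\langle f,g\rangle\leq C\|f\|\,\|g\|.
\]
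If $L>0$, then $\|g\|\leq C\|Lg\|$. In general, apply Lemma \ref{lem:division} with $R=(z_1\cdots z_D)^mL$ and $\varepsilon=1/(10n)$ at the points of $\T^D$. It gives
\[
\|g\|\leq Ck^M\sup_{\Omega(\varepsilon)}|Lg|\leq Ck^{M+D/2}\|Lg\|\leq Ck^{2M}\|Lg\|.\qedhere
\]
\end{proof}

\begin{theorem}[Well conditioned poised sets]\label{thm:main}
Let $L$ be any Laurent polynomial of longitude $m\geq1$, and $M=(D+2)m$. For each $k\geq1$, every Fekete set $\lambda_1,\dots,\lambda_r$ has the following properties.
\begin{enumerate}
\item For all $f\in V_n$,
\[
\dist(f,LV_{k-1})\leq Ck^{6M^2}\max_j|\lambda_j(f)|.
\]
In particular, the Laurent--Vandermonde matrix $(\lambda_j(z^\beta))_{|\beta|\leq n,\,j\leq r}$ has full column rank, and its singular values lie between $ck^{-6M^2}$ and $Ck^D$.
\item It is poised, and \eqref{eq:formula} holds, for every quasi-definite $\mu$ with $\det TG^{[k]}\neq0$. No poised set has fewer nodes at infinity.
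\item If $\mu$ is of bounded type and $L\geq0$ in $\T^D$, then $\cond\Sigma\leq Ck^{7M^2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $x=\max_j|\lambda_j(f)|$. By \eqref{eq:div1} and \eqref{eq:cramer} we can write $f=f_1+f_2$, with $f_1\in(L)\cap V_n$ and $\|f_2\|\leq Crk^{4M^2}x$. The chosen nodes at infinity take values at most $x+\|f_2\|$ in modulus on $f_1$, and therefore $\eta_\infty(f_1)\leq2r(x+\|f_2\|)$. Now \eqref{eq:div2} gives
\[
\dist(f,LV_{k-1})\leq Cr^2k^{5M^2}x\leq Ck^{6M^2}x.
\]
Together with \eqref{eq:norm}, this proves (1). Then (2) follows from Theorem \ref{thm:formula}.

For (3), let $f=\xi\phi$. As $f=\Pi(f-Lg)$ for all $g\in V_{k-1}$, Lemma \ref{lem:measure} yields
\[
|\xi|\leq C\|\Pi\|\dist(f,LV_{k-1})\leq Ck^{6M^2+2M}|\xi\Sigma|.
\]
Multiply by the bound for $\|\Sigma\|$ and use $2M+D\leq3M\leq M^2$.
\end{proof}

\section{The best condition number}\label{S:4}

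In this section $D\geq2$, the measure $\mu$ is of bounded type, and $k$ is large. We call $L$ \emph{admissible} if it is nice, has no repeated factors, and is strictly positive in $\T^D$. For such $L$ the nodes are points of the hypersurface $Z(L)$, as in \cite{AM}.

\subsection{A two-sided estimate}
Fix $\rho\in(0,1/4)$ so small that no $P_u$ vanishes for $w\in\overline{\Omega'(3\rho)}$ and $1-\rho\leq|s|\leq1+\rho$. As $L>0$ in $\T^D$ and $h_u=m$, the argument principle shows that $P_u(w,\cdot)$ has exactly $m$ roots $s_1(w),\dots,s_m(w)$ in the unit disk for these $w$. By Lemma \ref{lem:residue} and its proof, they are simple for $w$ outside a hypersurface.

\begin{definition}
Let $y_j(w):=\partial_sP_u(w,s_j(w))$ and $\Xi_u(w):=\max_j|y_j(w)|^{-1}$. We define
\[
\Gamma_k:=\max_u\sup_{w_0\in\T^{D-1}}\exp\Big(\mean_{B(w_0,1/k)}\log\Xi_u\Big),
\]
where the mean is taken with respect to the Lebesgue measure of $\C^{D-1}$. The best condition number $\kappa_k$ is the infimum of $\cond(\Sigma\mathcal S)$ over all poised sets and all invertible diagonal matrices $\mathcal S$.
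\end{definition}

The matrices $\mathcal S$ are allowed because rescaling the nodes does not alter \eqref{eq:formula}. The next lemma controls the means that appear in $\Gamma_k$.

\begin{lemma}\label{lem:doubling}
Let $b$ be holomorphic in $\Omega'(3\rho)$ and vanish to order at most $K$ at each point of $\T^{D-1}$. For $w_0\in\T^{D-1}$ put $B=\sup_{B(w_0,1/k)}|b|$. Then, uniformly in $w_0$ and $k$,
\[
B\geq ck^{-K},\qquad|b(w)|\leq CB(1+k|w-w_0|)^{K+1}\ \text{ in }\Omega'(2\rho),\qquad\mean_{B(w_0,1/k)}\log|b|\geq\log B-C.
\]
\end{lemma}
\begin{proof}
By compactness, $\sum_{|\nu|\leq K}|\partial^\nu b(w_0)|\geq c$, while Cauchy's estimates give $|\partial^\nu b(w_0)|\leq CBk^{|\nu|}$. This proves the first inequality. Taylor's formula gives
\[
|b(w)|\leq CB(1+k|w-w_0|)^K+C|w-w_0|^{K+1},
\]
and the second one follows from the first. Thus, the subharmonic function $\psi(\zeta)=\log|b(w_0+\zeta/k)/B|$ is at most $C$ for $|\zeta|\leq3$, and it vanishes at some $\zeta_1$ with $|\zeta_1|\leq1$. Consequently, $0\leq\int_{B(\zeta_1,2)}\psi\leq\int_{B(0,1)}\psi+C$.
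\end{proof}

\begin{theorem}\label{thm:two}
For admissible $L$ we have
\[
c\,k^{-D}\,\Gamma_k\leq\kappa_k\leq C\,k^{2D}\,\Gamma_k.
\]
The upper bound holds for every Fekete set, with $\mathcal S$ the identity.
\end{theorem}
\begin{proof}
The lower bound is proved in Appendix \ref{A3}. For the upper bound, let $f\in V_n$ and $Q=f/L$. Take $t\geq k$ and $w_0\in\T^{D-1}$. By \eqref{eq:qt}, \eqref{eq:quotient} and \eqref{eq:weight}, for almost every $w\in B(w_0,1/k)$ we have
\[
|q_t(w)|=\Big|\sum_{j=1}^m\frac{s_j^{t-k}F_u(w,s_j)}{y_j}\Big|\leq C\eta(f)\,\Xi_u(w).
\]
Since $\log|q_t|$ is subharmonic, $|q_t(w_0)|\leq C\eta(f)\Gamma_k$. Then, Lemma \ref{lem:truncation} gives $\dist(f,LV_{k-1})\leq Ck^{D/2}\Gamma_k\eta(f)$. For $f=\xi\phi$ we get from \eqref{eq:cramer} and Lemma \ref{lem:measure} that
\[
|\xi|\leq Ck^{D/2}r^{1/2}\Gamma_k|\xi\Sigma|,\qquad\text{whence}\qquad\cond\Sigma\leq Ck^{2D-1}\Gamma_k.\qedhere
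\]
\end{proof}

For $D=2$ the growth of $\Gamma_k$ is read off from Puiseux series. Near $w_0\in\T$, each branch $|y_j(w)|$ is comparable to $|w-w_0|^{\theta_j}$ with a rational $\theta_j\geq0$, and only finitely many $w_0$ have a positive exponent. If $\theta$ is the largest exponent over all $u$, $w_0$ and $j$, then $ck^\theta\leq\Gamma_k\leq Ck^\theta$.

\subsection{Worst and typical perturbations}
The elements of $V_m$ which are strictly positive in $\T^D$ form an open cone in the real vector space of those which are real in $\T^D$. Almost every refers to the Lebesgue measure of this space.

\begin{pro}\label{pro:gamma}
\begin{enumerate}
\item Every admissible $L$ of longitude $m$ satisfies $\Gamma_k\leq Ck^{8m^2}$.
\item For each $m\geq3$ there is an admissible $L$ of longitude $m$ with $\Gamma_k\geq ck^{\lfloor m^2/4\rfloor}$.
\item Almost every strictly positive $L\in V_m$ is admissible and satisfies $\Gamma_k\leq Ck^{D-1}$.
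\end{enumerate}
\end{pro}
\begin{proof}
(1) The resultant $b(w)$ of $s^mL$ and $\partial_s(s^mL)$ with respect to $s$ is not zero. It is a determinant of order $4m-1$ whose entries have longitude at most $m$, so $\ell(b)\leq4m^2$. As in Lemma \ref{lem:residue}, $\Xi_u\leq C/|b|$. By Lemma \ref{lem:doubling}, it suffices to show that a nonzero Laurent polynomial of longitude at most $l$ vanishes to order at most $2l$ at any point of the torus. After rescaling, the point is $(1,\dots,1)$. The products
\[
\prod_a(w_a-1)^{i_a}w_a^{-\lceil i_a/2\rceil},\qquad i_a\geq0,\quad\sum_a\lceil i_a/2\rceil\leq l,
\]
form a basis of these Laurent polynomials. Their lowest order terms at that point are different monomials in the $w_a-1$, all of degree at most $2l$, and the claim follows.

(2) Let $m_1=\lfloor m/2\rfloor$, $m_2=\lceil m/2\rceil\geq2$, $x_a=z_a+z_a^{-1}$ and $x_0=4^{m_1}+3$. Put
\[
X=x_1-x_2,\qquad Y=x_2-x_0,\qquad R_1=Y-X^{m_1},\qquad R_2=R_1-Y^{m_2}.
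\]
For $(x_1,x_2)\in[-2,2]^2$ we have $|Y|>4^{m_1}\geq|X|^{m_1}$ and $|Y|^{m_2}-|Y|>4^{m_1}$. Hence $R_1$ and $R_2$ are real and do not vanish in $\T^D$, and we choose the sign in $L=\pm R_1R_2$ so that $L>0$ there. Each $R_i$ has longitude $m_i$ and contains a pair of monomials $z_a^{\pm m_i}$. Therefore $h_u=m$ for all $u$, and $L$ is nice.

As a polynomial in $X,Y$, the product $R_1R_2$ has no repeated factors. Indeed, $R_1$ is irreducible and does not divide $Y^{m_2}$, and $R_2$ is coprime to $\partial_XR_2$. Its zero set contains none of the lines $x_1=\pm2$, $x_2=\pm2$, because it misses $[-2,2]^2$. Away from these lines the map $z\mapsto(x_1,x_2)$ is a submersion, so $L$ has no repeated factors either.

Now take $u=(1,\dots,1)$ and $w_0=(1,\dots,1)$. For $w=w_0$ we have $X=0$ and $R_1=s+s^{-1}-x_0$, which has a simple root in the unit disk. This root continues to a root $s(w)$ of $R_1$ for $w$ near $w_0$. Along it, $X=O(|w-w_0|)$ and $R_2=-X^{m_1m_2}$, so that
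\[
\partial_sP_u=\pm\hat w^ms^mR_2\,\partial_sR_1=O(|w-w_0|^{m_1m_2}).
\]
Thus $\Xi_u\geq ck^{m_1m_2}$ in $B(w_0,1/k)$, and $m_1m_2=\lfloor m^2/4\rfloor$.

(3) If the coefficient of $z_D^m$ is not zero, neither is that of $z_D^{-m}$, and $L$ is nice. A nonconstant $L$ has finitely many critical values, so $L+t$ has no repeated factors for all but finitely many $t$. Hence almost every $L$ in the cone is admissible. By the inequality between the geometric and quadratic means,
\[
\Gamma_k\leq Ck^{D-1}\max_u\Big(\int_{\Omega'(\rho)}\Xi_u^2\Big)^{1/2},
\]
and it remains to see that the integrals are finite for almost every $L$.

The cone is a countable union of open sets in each of which one value of $\rho$ works. We fix one of these sets and $u$, and consider in it the families $L+\sigma z_D^{u_Dm}+\bar\sigma z_D^{-u_Dm}$, with $\sigma\in\C$. The polynomial $P_u$ becomes
\[
P_u+\hat w^m(\sigma+\bar\sigma s^{2m}).
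\]
For fixed $w$ and $|s|<1-\rho$, it vanishes for exactly one $\sigma=\sigma(s)\in\C$, which depends smoothly on $s$. Let $y$ be its derivative in $s$ at that zero. Differentiating, $y\,\dd s+\hat w^m(\dd\sigma+s^{2m}\dd\bar\sigma)=0$, so the Jacobian of $s\mapsto\sigma(s)$ is $|y|^2|\hat w|^{-2m}(1-|s|^{4m})^{-1}$. By Sard's theorem and the area formula,
\[
\int\sum_j|y_j|^{-2}\,\dd A(\sigma)\leq\int_{|s|<1-\rho}\frac{\dd A(s)}{|\hat w|^{2m}(1-|s|^{4m})}\leq C.
\]
Integrating in $w$ shows that $\int_{\Omega'(\rho)}\Xi_u^2<\infty$ for almost every $\sigma$, and Fubini's theorem concludes the proof.
\end{proof}

Combining this with Theorem \ref{thm:two} we arrive at

\begin{cor}\label{cor:final}
Let $D\geq2$ and let $\mu$ be of bounded type. Then $\kappa_k\leq Ck^{8m^2+2D}$ for every admissible $L$ of longitude $m$, and $\kappa_k\leq Ck^{3D}$ for almost every one. For each $m\geq3$ there is an admissible $L$ of longitude $m$ with
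\[
\kappa_k\geq c\,k^{\lfloor m^2/4\rfloor-D}.
\]
In particular, the exponent in Theorem \ref{thm:main}\,(3) cannot be replaced by one which is $o(m^2)$, whatever nodes are used.
\end{cor}

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{pro:extension}}\label{A1}
Write $\eta=\eta(f)$, and put $P=(z_1\cdots z_D)^mL$ and $\tilde f=(z_1\cdots z_D)^mf$. Then $P$ is a polynomial of degree at most $M$. In $\Omega(3\varepsilon)$ the weight $|p|_*^n$ is bounded, and $e_i\leq M$. Hence
\begin{equation}\label{eq:jets}
|\partial^\nu\tilde f(p)|\leq C\varepsilon^{-M}\eta\qquad\text{for }p\in Z(L_i)\cap\Omega(3\varepsilon),\quad|\nu|<e_i.
\end{equation}

\emph{Choice of a contour.} Fix a finite set $\mathcal V$ of unit vectors on which no nonzero homogeneous polynomial of degree at most $M$ vanishes identically. Then
\[
\mathcal N(R)=\max_{v\in\mathcal V}\max_{|t|\leq1}|R(tv)|
\]
is a norm on the polynomials of degree at most $M$. Given $p\in\Omega(\varepsilon)$, let $R(\zeta)=P(p+\varepsilon\zeta)$, and let $v\in\mathcal V$ attain $\mathcal N(R)$. Choose $\sigma\in[1/2,1]$ at distance at least $1/(4M+4)$ from the moduli of all the roots of $t\mapsto R(tv)$. Comparing linear factors, we get $|R(tv)|\geq c\,\mathcal N(R)$ for $|t|=\sigma$. By the equivalence of norms, the gradient of $R$ is at most $C\mathcal N(R)$ in $B(0,2)$. So there is $c_0\in(0,1)$, depending only on $D$ and $M$, such that
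\[
P(z+tv)\neq0\qquad\text{for }z\in B(p,c_0\varepsilon),\quad|t|=\sigma\varepsilon.
\]

\emph{Local division.} The function
\[
Q_p(z)=\frac1{2\pi\ii}\oint_{|t|=\sigma\varepsilon}\frac{\tilde f(z+tv)}{P(z+tv)}\frac{\dd t}t
\]
is holomorphic in $B(p,c_0\varepsilon)$. By Cauchy's formula,
\[
\tilde f(z)-P(z)Q_p(z)=\frac1{2\pi\ii}\oint_{|t|=\sigma\varepsilon}\frac{P(z+tv)-P(z)}t\,\frac{\tilde f(z+tv)}{P(z+tv)}\,\dd t.
\]
The first factor of the integrand is a polynomial in $(z,t)$, and all the points $z+tv$ with $|t|\leq\sigma\varepsilon$ lie in $\Omega(3\varepsilon)$. Apply Lemma \ref{lem:residue} in linear coordinates in which $s$ runs along $v$. It provides a polynomial $\Delta_v\neq0$ of degree at most $M^2$, which depends only on $P$ and $v$. Summing the residues and using \eqref{eq:jets}, we find $|\Delta_v(\tilde f-PQ_p)|\leq C\varepsilon^{-M}\eta$ in $B(p,c_0\varepsilon)$. As $\mathcal V$ is finite, Lemma \ref{lem:division} gives, uniformly in $p$,
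\[
|f-LQ_p|\leq C\varepsilon^{-M^2-M}\eta\qquad\text{in }B(p,c_0\varepsilon/2).
\]
The same lemma, applied to $P(Q_p-Q_{p'})$, gives
\[
|Q_p-Q_{p'}|\leq C\varepsilon^{-M^2-2M}\eta\qquad\text{in }B(p,c_0\varepsilon/4)\cap B(p',c_0\varepsilon/4).
\]

\emph{Gluing.} Let $p$ run over a maximal $c_0\varepsilon/8$-separated subset of $\Omega(\varepsilon)$. The balls $B(p,c_0\varepsilon/4)$ have bounded overlap, and there is a smooth partition of unity $\psi_p$ in $\Omega(\varepsilon)$ subordinate to them with $|\nabla\psi_p|\leq C/\varepsilon$. Put $\tilde Q=\sum\psi_pQ_p$. In $B(p',c_0\varepsilon/4)$ we have $\bar\partial\tilde Q=\sum_p(Q_p-Q_{p'})\bar\partial\psi_p$, so that $|\bar\partial\tilde Q|\leq C\varepsilon^{-M^2-2M-1}\eta$.

We now use H\"ormander's theorem \cite[Theorem 4.4.2]{H} with zero weight. It states that, in a bounded pseudoconvex domain, every $\bar\partial$-closed $(0,1)$-form $\omega$ with square integrable coefficients equals $\bar\partial U$ for some $U$ with $\|U\|_{L^2}\leq C\|\omega\|_{L^2}$, where $C$ depends only on the supremum of $|z|$ in the domain. Take $\omega=\bar\partial\tilde Q$ in $\Omega(\varepsilon)$. Then $Q=\tilde Q-U$ is holomorphic, and the holomorphic function
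\[
f-LQ=\sum_p\psi_p(f-LQ_p)+LU
\]
has $L^2$ norm at most $C\varepsilon^{-M^2-2M-1}\eta$. The mean value inequality on balls of radius $\varepsilon/2$ bounds it in $\Omega(\varepsilon/2)$ at the cost of a factor $C\varepsilon^{-D}$. Finally, $2M+1+D\leq3M\leq M^2$. \qed

\subsection{Proof of Proposition \ref{pro:division}}\label{A2}
Let $\varepsilon=1/(10n)$. We use the coordinates of Definition \ref{def:coordinates} with $w\in\Omega'(\varepsilon/10)$, and write $P_0(w)=P_u(w,0)$. For $D=1$ there are no variables $w$, and the applications of Lemma \ref{lem:division} below are void.

\emph{Proof of \eqref{eq:div1}.} Write $\eta=\eta(f)$ and take $Q$ from Proposition \ref{pro:extension}. Fix $u$ and an integer $t$ with $n-h_u<t\leq n+m$; notice that $t\geq1$. Let $\Delta$ be given by Lemma \ref{lem:residue} for $P_u$, and fix $w$ with $\Delta(w)P_0(w)\neq0$.

Choose $\sigma\in[1-\varepsilon/10,1]$ at distance at least $c\varepsilon$ from the moduli of the roots $s_j$ of $P_u(w,\cdot)$. The circle $|s|=\sigma$ corresponds to points of $\Omega(\varepsilon/2)$, and on it
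\[
|P_u(w,s)|=|P_0(w)|\prod_j|1-s/s_j|\geq c\,\varepsilon^M|P_0(w)|.
\]
By \eqref{eq:qt} and \eqref{eq:quotient},
\[
q_t(w)=\frac1{2\pi\ii}\oint_{|s|=\sigma}s^l\,\frac{F_u}{P_u}\,\dd s-\frac1{2\pi\ii}\oint_{|s|=\sigma}\frac{f-LQ}L\,s^{t-1}\dd s,
\]
where $l=t-1-(n-h_u)$ satisfies $0\leq l<2m$. The second integral is bounded by $C\varepsilon^{-2M^2-M}\eta/|P_0(w)|$.

The first integral is a sum of at most $2m$ residues at roots $s_0$ with $0<|s_0|<1$. Each $(w,s_0)$ is a point of some $Z(L_i)$, and the irreducible factor of $P_u$ that corresponds to $L_i$ has exponent $e_i$. Since $s\partial_s=-\sum_au_a\vartheta_a$, the definition of $\eta$ and \eqref{eq:weight} give
\[
|(s\partial_s)^jF_u(w,s_0)|\leq Cn^j\eta,\qquad j<e_i.
\]
Moreover, $s_0$ is a root of multiplicity at least $e_i$, so $|P_0(w)|\leq C|s_0|^{e_i}$. Therefore, the derivatives of $s^lF_u$ at $s_0$ of order less than $e_i$ are bounded by
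\[
Cn^M|s_0|^{-e_i}\eta\leq C\varepsilon^{-M}\eta/|P_0(w)|.
\]
Lemma \ref{lem:residue} now bounds the first integral by $C\varepsilon^{-M}\eta/|\Delta(w)P_0(w)|$.

We have shown that $|\Delta P_0q_t|\leq C\varepsilon^{-2M^2-M}\eta$ in $\Omega'(\varepsilon/10)$; at the zeroes of $\Delta P_0$ this is trivial. As $\deg(\Delta P_0)\leq M^2+M$, Lemma \ref{lem:division} and \eqref{eq:qt} give $|Q_\gamma|\leq C\varepsilon^{-3M^2-2M}\eta$ whenever $u\cdot\gamma=t$. Then \eqref{eq:div1} follows from Lemma \ref{lem:truncation}, because $2M+D/2\leq M^2$.

\emph{Proof of \eqref{eq:div2}.} Write $f=LQ$, where $Q$ is a Laurent polynomial with support in $A_k$. Let $\gamma\in A_k$ with $|\gamma|\geq k$, and choose $u$ with $t=u\cdot\gamma\geq k$. By \eqref{eq:quotient}, $q_t(w)$ is the Taylor coefficient of $F_u/P_u$ at $s=0$ of order $n-h_u-t<d_u$. The coefficients of $F_u$ of order $j<d_u$ are
\[
\hat w^m\sum_{u\cdot\beta=n-j}f_\beta w^{\beta'}.
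\]
They involve only nodes at infinity, and are bounded by $Ck^{D-1}\eta_\infty(f)$. Hence $|P_0^{d_u}q_t|\leq Ck^{D-1}\eta_\infty(f)$, and Lemma \ref{lem:division} gives $|Q_\gamma|\leq Ck^{2mM+D-1}\eta_\infty(f)$. Removing these $O(k^D)$ terms from $Q$ leaves an element of $V_{k-1}$. This proves \eqref{eq:div2}, since $M^2-2mM=DmM\geq3D$. \qed

\subsection{Proof of the lower bound in Theorem \ref{thm:two}}\label{A3}
We construct an element of $V_n$ which is small on the whole of $Z(L)$ and far from $LV_{k-1}$. Choose $u$ and $w_0$ such that the geometric mean of $\Xi_u$ over $B(w_0,1/k)$ is at least $\Gamma_k/2$.

\emph{The scale of the smallest derivative.} Write
\begin{equation}\label{eq:char}
\prod_{j=1}^m(Y-y_j(w))=\sum_{i=0}^mb_i(w)Y^i.
\end{equation}
The $b_i$ are holomorphic in $\Omega'(3\rho)$, because the power sums of the $y_j$ are contour integrals over $|s|=1$. We have $b_m=1$ and $b_0\not\equiv0$. Let $K$ bound the order of vanishing in $\T^{D-1}$ of all the $b_i\not\equiv0$, for all $u$. Put $B_i=\sup_{B(w_0,1/k)}|b_i|$, and define $\tau>0$ and $l\geq1$ by
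\[
\tau^{-1}=\max_{i\geq1}(B_i/B_0)^{1/i}=(B_l/B_0)^{1/l}.
\]
Thus, $B_i\leq B_l\tau^{l-i}$ for $0\leq i\leq m$. The usual bound for the roots of the reversed polynomial of \eqref{eq:char} gives, in $B(w_0,1/k)$,
\[
\Xi_u\leq2\max_{i\geq1}|b_i/b_0|^{1/i}\leq2\tau^{-1}B_0/|b_0|.
\]
By Lemma \ref{lem:doubling} applied to $b_0$ we conclude that
\begin{equation}\label{eq:tau}
ck^{-K}\leq\tau\leq C/\Gamma_k.
\end{equation}

\emph{A small function with a large sum of residues.} Consider
\[
H(w,s)=B_l^{-1}\sum_{i=l}^mb_i(w)\big(\partial_sP_u(w,s)\big)^{i-l+1}.
\]
It is a polynomial in $s$ of degree at most $2m^2$, whose coefficients are holomorphic and bounded by $Ck^K$ in $\Omega'(2\rho)$. By \eqref{eq:char},
\[
B_lH(w,s_j)=\sum_{i\geq l}b_iy_j^{i-l+1}=-\sum_{i<l}b_iy_j^{i-l+1},
\]
the second expression being valid for $y_j\neq0$. Use the first one if $|y_j|\leq\tau$ and the second one otherwise. In both cases $|y_j|^{i-l+1}\leq\tau^{i-l+1}$ for all the terms involved, and Lemma \ref{lem:doubling} yields
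\begin{equation}\label{eq:small}
|H(w,s_j(w))|\leq C\tau(1+k|w-w_0|)^{K+1},\qquad w\in\Omega'(2\rho).
\end{equation}
On the other hand, $\sum_{i\geq l}b_iy_j^{i-l}$ is the coefficient of $Y^{l-1}$ in the quotient of \eqref{eq:char} by $Y-y_j$. These quotients add up to the derivative of \eqref{eq:char}. Therefore,
\begin{equation}\label{eq:trace}
\frac1{2\pi\ii}\oint_{|s|=1}\frac H{P_u}\,\dd s=\sum_j\frac{H(w,s_j)}{y_j}=\frac{l\,b_l(w)}{B_l}
\end{equation}
where $b_0(w)\neq0$, and the outer members agree everywhere by continuity. We fix $w^*\in B(w_0,1/k)$ with $|b_l(w^*)|\geq B_l/2$.

\emph{The test polynomial.} Let $n_0=\lfloor n/D\rfloor$ and $N=\lfloor n_0/(4D(K+2))\rfloor$, both comparable to $k$. Let $\tilde H$ be obtained by truncating the Laurent series of $H$ in $w$ to exponents in $[-N,N]^{D-1}$. Then $\tilde H=H+O(e^{-ck})$ for $w\in\Omega'(\rho)$ and $|s|\leq1$. Define
\[
\mathcal D(w)=\prod_{a<D}\Big(\frac1N\sum_{j=0}^{N-1}(w_a/w_a^*)^j\Big)^{K+1},\qquad f=s^{-n}\hat w^{n_0}\mathcal D(w)\tilde H(w,s).
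\]
Each monomial $z^\beta$ of $f$ has $n-2m^2\leq u\cdot\beta\leq n$, and $|u_a\beta_a-n_0|\leq n_0/(4D)$ for $a<D$. For large $k$ this implies $u_a\beta_a\geq n_0/2$ for all $a\leq D$. In particular, $f\in V_n$. The moduli of its coefficients add up to at most $Ck^K$. We claim that
\begin{equation}\label{eq:etaf}
\eta(f)\leq C\tau.
\end{equation}
Let $p\in Z(L)$ have coordinates $(w,s)$.

Suppose first that $w\in\Omega'(\rho)$ and $|s|\leq1$, so that $s$ is one of the $s_j(w)$. We use the inequality
\[
\Big|\frac1N\sum_{j<N}x^j\Big|\leq\frac{3\max(1,|x|)^N}{1+N|x-1|}.
\]
As $|s^{-n}\hat w^{n_0}|\prod_a\max(1,|w_a|)^{(K+1)N}$ is the modulus at $p$ of a monomial of longitude $n$, we obtain
\[
|s^{-n}\hat w^{n_0}\mathcal D(w)|\leq C(1+k|w-w_0|)^{-K-1}|p|_*^n.
\]
With \eqref{eq:small} and \eqref{eq:tau}, this gives $|f(p)|\leq C\tau|p|_*^n$.

In the remaining cases, either $w\notin\Omega'(\rho)$ or $|s|>1+\rho$. Consider the nonnegative numbers $\ell_a=\log|p|_*-u_a\log|p_a|$. We have $\log|w_a|=\ell_D-\ell_a$ and $\ell_D\geq\log|s|$, so that $\sum_a\ell_a\geq c$. Hence every monomial of $f$ satisfies
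\[
|p^\beta|\,|p|_*^{-n}\leq\exp\Big(-\frac{n_0}2\sum_a\ell_a\Big)\leq e^{-ck},
\]
and \eqref{eq:etaf} follows again from \eqref{eq:tau}.

\emph{Distance to the ideal.} For $g\in V_n$ put
\[
J(g)=\frac1{2\pi\ii}\oint_{|s|=1}\frac{g(w^*,s)}{L(w^*,s)}\,s^{k-1}\dd s.
\]
This functional annihilates $LV_{k-1}$, and $|J(g)|\leq Ck^{D/2}\|g\|$. Since $\mathcal D(w^*)=1$, equations \eqref{eq:quotient} and \eqref{eq:trace} give
\[
J(f)=(\hat w^*)^{n_0+m}\big(l\,b_l(w^*)/B_l+O(e^{-ck})\big),
\]
so that $|J(f)|\geq c$. Write $\Pi f=\xi\phi$. As $J(\Pi f)=J(f)$, Lemma \ref{lem:measure} implies $|\xi|\geq ck^{-D/2}$.

\emph{Conclusion.} Take any poised set, and let $\Sigma_j$ be the columns of its sample matrix. By \eqref{eq:etaf}, $|\xi\Sigma_j|=|\lambda_j(f)|\leq C\tau$. For each $j$ there is a monomial $g=z_a^{\pm n}$ with $|\lambda_j(\Pi g)|=|\lambda_j(g)|=1$. As $\|\Pi g\|\leq C$, we deduce $|\Sigma_j|\geq c$. Thus,
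\[
|\xi\Sigma_j|\leq C\tau k^{D/2}\,|\xi|\,|\Sigma_j|\qquad\text{for all }j,
\]
and these inequalities are unchanged when the columns are rescaled. The Frobenius norm of $\Sigma\mathcal S$ is at most $r^{1/2}\|\Sigma\mathcal S\|$. Summing the squares we find
\[
|\xi\Sigma\mathcal S|\leq C\tau k^{D/2}r^{1/2}\,|\xi|\,\|\Sigma\mathcal S\|.
\]
By \eqref{eq:tau}, $\cond(\Sigma\mathcal S)\geq c\,\tau^{-1}k^{-D}\geq c\,k^{-D}\Gamma_k$. \qed

\end{document}
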